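\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\SL}{{\mathrm{SL}_2(\C)}}
\newcommand{\sll}{\mathfrak{sl}_2(\C)}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Reidemeister torsion at multiple roots]
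{Residues and limit values of the non-acyclic Reidemeister torsion
at multiple roots of the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamaguchi computed the limit of the non-acyclic Reidemeister torsion of a knot
at a bifurcation point coming from a simple root of the Alexander polynomial.
We extend his formula to roots of any multiplicity $m$.
The general statement is a residue formula, which recovers the whole polar part
of the inverse of the Alexander polynomial from the nearby irreducible
characters. We also show that, on a smooth regular curve of characters,
Yamaguchi's formula holds asymptotically with the additional factor $2-1/m$.
\end{abstract}

\maketitle

\section{Introduction}

The $\SL$-character variety of a knot $K$ in a homology three sphere carries
two kinds of Reidemeister torsion. At the abelian character whose meridian
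has eigenvalues $e^{\pm z}$, the torsion is
\[
 \tau(z)=\frac{\Delta_K(e^{2z})}{e^z-e^{-z}},
\]
where $\Delta_K$ is the normalized Alexander polynomial.
At irreducible characters we have the non-acyclic torsions $\T_\mu$ and
$\T_\lambda$ of Porti~\cite{Porti} and Dubois~\cite{Dubois}, attached to the
meridian and the longitude. The two parts of the character variety can meet
only where $\tau$ vanishes.

Dubois and Kashaev~\cite{DK} conjectured a relation between the two torsions
at such a bifurcation point, and Yamaguchi~\cite[Theorem 3.2.1]{Y} proved it.
If $e^{2z_0}$ is a simple root of $\Delta_K$ and the trace of the longitude is
not constant on the nearby irreducible characters, then $\T_\lambda$ tends to
$\pm(\tau'(z_0)/2)^2$. His proof uses the description of the character variety
at a simple root by Heusener, Porti and Su\'arez~\cite{HPS}; see also
Boyer~\cite{Boyer}. For simple roots on the unit circle, the assumption on the
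longitude holds by Herald~\cite{Herald} and Herald--Zhang~\cite{HZ}.
B\'enard~\cite{Benard}, following March\'e, treats the torsion as a
differential form and shows that it has no pole at a simple root.
At a multiple root the character variety is more complicated (see Ben
Abdelghani~\cite{BA} for double roots), and $\tau'(z_0)$ is zero.

We give a relation which holds at roots of every multiplicity $m$, with no
assumption on the Alexander module (Theorem~\ref{thm:residue}). It involves
one more invariant, the twisted Alexander invariant $\Delta_\chi(t)$ of the
two-dimensional representation. When its terms are defined, it implies that
\[
 \sum_{\chi}\frac{\Delta_\chi(e^z)}{(L(\chi)-1)\,\T_\mu(\chi)}
 =\frac{2}{\tau(z)}+(\text{a function holomorphic at } z_0).
\]
Here $\chi$ runs over the irreducible characters near the bifurcation point
with meridian eigenvalue $e^z$, and $L(\chi)$ is the corresponding eigenvalue
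of the longitude. For $m=1$ the theorem gives Yamaguchi's formula.
We also determine how $\T_\lambda$ vanishes at a multiple root
(Theorem~\ref{thm:limit}). If the nearby irreducible characters are regular
and their closure is a smooth curve, then
\[
 \T_\lambda\big/\bigl(\tfrac12\tau'(z)\bigr)^2\longrightarrow 2-\frac1m .
\]
This condition always holds for $m=1$. So at a simple root the sign is $+$,
and no assumption on the longitude is needed.

The proof has two steps. Using the Fox calculus and the boundary torus, we
write the equations for representations as $Yx=0$, $Y^T\eta=0$, where $Y$
deforms the Alexander matrix. Then we add a generic constant matrix to $Y$,
which splits the root into $m$ simple ones. This is an algebraic counterpart
of the gauge theoretic perturbations in~\cite{Herald}. Sums of $1/\T_\mu$ over
level sets have been studied by residues, for another purpose, by Gang, Kim
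and Yoon~\cite{GKY}.

Section~\ref{sec:prelim} fixes notation and expresses the invariants by a
presentation of the knot group. The theorems are stated in
Subsection~\ref{sec:statements} and proved in the rest of
Section~\ref{sec:main}. In Section~\ref{sec:examples} we compare two knots
with the same Alexander polynomial. They show that, at a multiple root,
$\Delta_K$ does not determine the leading term of $\T_\lambda$ on an
individual branch.

\section{Preliminary}\label{sec:prelim}

\subsection{Review on bifurcation points}

Let $K$ be an oriented knot in an oriented integral homology three sphere,
with exterior $M_K$, meridian $\mu$ and preferred longitude $\lambda$.
We normalize $\Delta_K$ by $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$.
Let $\varphi_z$ be the abelian representation with
$\varphi_z(\mu)=\diag(e^z,e^{-z})$.
Throughout, $e^{2z_0}$ is a root of $\Delta_K$ of multiplicity $m\ge1$, and
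the \emph{bifurcation point} $\chi_0$ is the character of $\varphi_{z_0}$ in
the character variety $X(M_K)$. We put $s=e^z-e^{-z}$, which is not zero
at $z_0$.

The exterior is simple homotopy equivalent to the $2$-complex of a
presentation $\langle g_0,\dots,g_n\mid r_1,\dots,r_n\rangle$ with $n\ge1$.
Let $\alpha$ be the abelianization onto $\Z$ with $\alpha(\mu)=1$, and let
$\partial_i$ be the Fox derivative with respect to $g_i$. After adding a
generator and making Nielsen moves, we have $g_0=\mu$ and $\alpha(g_i)=0$ for
$i\ge1$. The Alexander matrix is
$A(t)=(t^{\alpha}(\partial_ir_j))_{1\le j,i\le n}$. Replacing $r_1$ by a
conjugate of $r_1^{\pm1}$, we assume that $\det A(t)=\Delta_K(t)$.
We call the root \emph{cyclic} if $A(e^{2z_0})$ has corank one, that is, if
the corresponding primary part of the complex Alexander module is cyclic.
Simple roots are cyclic.

Choose a word for $\lambda$. The $2$-cell of $\partial M_K$, mapped into the
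$2$-complex, gives an identity in the free group:
\begin{equation}\label{eq:torus}
 [\mu,\lambda]=\mu\lambda\mu^{-1}\lambda^{-1}=\prod_l c_l,\qquad
 c_l=a_l\,r_{j_l}^{\epsilon_l}\,a_l^{-1},\quad \epsilon_l=\pm1 .
\end{equation}

Let $\cP$ be the manifold of $\SL$-representations $\rho$ of the free group
with
\[
 \rho(\mu)=\diag(e^z,e^{-z}),\qquad
 \rho(g_i)=\begin{pmatrix}*&x_i\\ y_i&1+v_i\end{pmatrix}\quad(i\ge1),
\]
where $z-z_0$, $v$ and $|x||y|$ are small. We write
\[
 \rho(r_j)=\begin{pmatrix}*&p_j\\ q_j&1+w_j\end{pmatrix},\qquad
 f=(p,q,w)\colon\cP\to\C^{3n},\qquad \cR=f^{-1}(0).
\]
The \emph{axis} is the curve $x=y=v=0$, which consists of the $\varphi_z$.
Let $L$ be the $(1,1)$ entry of $\rho(\lambda)$, and let $\ell=\log L$ be the
logarithm which vanishes on the axis. On $\cR$ we have
$\rho(\lambda)=\diag(L,L^{-1})$.

The group $\C^*$ acts by conjugation by $\diag(c,1)$. Let $\xi$ be the vector
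field generating this action. Entries in the positions $(1,2)$ and $(2,1)$
have weights $1$ and $-1$, and diagonal entries have weight $0$. Functions of
non-zero weight vanish on the axis. A germ of pure weight at $\varphi_{z_0}$
extends by homogeneity to $\cP$, after shrinking $\cP$.
We write $\doteq$ for equality up to a holomorphic factor of weight $0$ which
is identically $1$ on the axis.

The diagonal entries of $\rho(g)$ are determined by $z$ and the traces of $g$
and $\mu g$. Taking $g=g_i$ and $g=g_ig_j$, we see that $z,v_i,x_iy_j$ are
holomorphic functions of the character. Conversely, all traces are functions
of these. Thus the germ of $X(M_K)$ at $\chi_0$ is the image of $\cR$ under
$(z,v,xy^T)$, and its holomorphic functions are the restrictions of functions
of weight $0$. The irreducible characters are the $\C^*$-orbits in $\cR$ with
$x\neq0$ and $y\ne0$.

\begin{definition}
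An \emph{end} at $\chi_0$ is a connected component of the set of irreducible
characters in a sufficiently small ball around $\chi_0$. An irreducible
character is \emph{regular} if $\dim H_1(M_K;\sll_\rho)=1$. An end is
\emph{regular} if all of its points are.
\end{definition}

There are finitely many ends, by the conic structure of analytic sets.
A regular end is a smooth curve (this also follows from
Proposition~\ref{prop:normal}), and hence a punctured disk.

\subsection{Review on the non-acyclic Reidemeister torsion}

Let $\rho$ be regular, let $P^\rho\in\sll$ be a non-zero vector fixed by the
peripheral subgroup, and let $\gamma$ be $\mu$ or $\lambda$. The class
$h_{(2)}=[P^\rho\otimes\partial M_K]$ generates $H_2(M_K;\sll_\rho)$
\cite[Corollary 3.23]{Porti}. The representation is \emph{$\gamma$-regular} if
$h_{(1)}=[P^\rho\otimes\gamma]$ generates $H_1(M_K;\sll_\rho)$. In that case
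$\T_\gamma$ is the sign-determined torsion for these bases and the homology
orientation $([pt],[\mu])$. We use the conventions of \cite[Section 2]{Y}:
\begin{equation}\label{eq:def}
 \T_\gamma=\tau_0\,(-1)^{|C_*|}\,
 \frac{[\,d\mathbf b^2\,h_{(1)}\,\mathbf b^1/\mathbf c^1]}
      {[\,d\mathbf b^1/\mathbf c^0]\,[\,h_{(2)}\,\mathbf b^2/\mathbf c^2]} .
\end{equation}
Here $\mathbf c^i$ is the cellular basis, $d\mathbf b^i$ is a basis of $dC_i$,
\[
 |C_*|=\sum_k\Bigl(\sum_{i\le k}\dim C_i\Bigr)\Bigl(\sum_{i\le k}\dim H_i\Bigr),
\]
and $\tau_0$ is the sign of the torsion of $C_*(M_K;\mathbb R)$, formed with
the same rule.

We shall express \eqref{eq:def} by the following construction. Let $f$ be an
equivariant map to $\C^d$ from a $(d+1)$-dimensional $\C^*$-manifold with a
volume form $\Omega$. Consider a zero of $f$ at which $\xi\ne0$ and the image
of $df$ is the kernel of a linear form $\kappa\neq0$. Choose a $(d-1)$-form
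$\beta$ such that $\kappa\wedge\beta$ is the standard volume form of $\C^d$,
and a covector $\phi$ with $\phi(\xi)=1$. The conditions
\[
 f^*\beta\wedge\theta\wedge\phi=\Omega,\qquad \theta(\xi)=0
\]
determine a non-zero linear form $\theta=[\Omega;f,\kappa]$ on the line
$\ker df/\C\xi$. It does not depend on $\beta$ or $\phi$. Two rules follow
from the definition.
\begin{itemize}
\item[(a)] If $f'=Uf$ for an invertible matrix function $U$, and
 $\kappa'U=c\kappa$, then
 $[\Omega;f,\kappa]=c^{-1}\det U\cdot[\Omega;f',\kappa']$.
\item[(b)] If $w$ is a set of coordinates, and $\kappa$ involves only the
 components of $f$, then
 $[\Omega\wedge dw;(f,w),\kappa]=[\Omega;f|_{w=0},\kappa]$.
\end{itemize}

We return to $\cR$. Let $e_2=(0,1)^T$. For
$\dot f=(\dot p,\dot q,\dot w)\in\C^{3n}$ put
\[
 \dot R_j=\begin{pmatrix}-\dot w_j&\dot p_j\\ \dot q_j&\dot w_j\end{pmatrix},
 \qquad
 \kappa(\dot f)=\sum_l\epsilon_l\,e_2^T\rho(a_l)\dot R_{j_l}\rho(a_l)^{-1}e_2 .
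\]
Let $\vol\doteq dx\wedge dy\wedge dv$ be the invariant volume form on $\SL^n$.

\begin{lemma}\label{lem:form}
An irreducible $\rho\in\cR$ is regular if and only if $df$ has rank $3n-1$.
On regular characters, the \emph{torsion form}
$\omega=2s^2[dz\wedge\vol;f,\kappa]$ satisfies
\[
 dz=\T_\mu\,\omega,\qquad d\ell=\T_\lambda\,\omega ,
\]
where $\T_\gamma$ is read as $0$ if $\rho$ is not $\gamma$-regular.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:form}]
The twisted chain complex is dual to the cochain complex
\[
 \sll\xrightarrow{\delta^0}\sll^{n+1}\xrightarrow{\delta^1}\sll^n .
\]
Right translation embeds $T_\rho\cP$ in the middle term, and $\delta^1$
restricts to $df$. Since $s\ne0$, the middle term is spanned by $T_\rho\cP$
and the image of $\delta^0$. So the cokernel of $df$ is $H^2$, whose dimension
is that of $H^1$. This proves the first assertion.

As a basis of the dual of $\sll$ take the entries $(1,2)$, $(2,1)$, $(2,2)$,
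and let $P^\rho$ correspond to the last one. Then $h_{(2)}=\kappa$, and
$h_{(1)}$ restricts on $T_\rho\cP$ to $-dz$ for $\mu$ and to $-d\ell$ for
$\lambda$. Choose $\mathbf b^2$ with exterior product $\beta$. Let
$\mathbf b^1$ consist of the two off-diagonal entries of the $\mu$-component,
followed by $\phi$. Since $\delta^0\diag(-1,1)=2\xi$, the denominator of
\eqref{eq:def} is $2(e^{2z}-1)(e^{-2z}-1)=-2s^2$. For $\gamma=\lambda$ the
numerator is
\[
 f^*\beta\wedge(-d\ell)\wedge\phi\,\big/\,(-dz\wedge\vol),
\]
and similarly for $\mu$. We have reordered the coordinates in degrees one and
two by the same permutation, which causes no sign. Finally, $|C_*|\equiv n$
modulo $2$. For the real complex $|C_*|$ is odd and the determinant in degree
one is $(-1)^n\det A(1)$, so $\tau_0=(-1)^{n+1}$. Hence
$\tau_0(-1)^{|C_*|}=-1$, and the formulas follow.
\end{proof}

\subsection{Review on the twisted Alexander invariant}

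For $\rho\in\cP$ let
\[
 \bY(t)=\bigl((t^\alpha\otimes\rho)(\partial_ir_j)\bigr)_{1\le j,i\le n},
 \qquad N(t)=\det\bY(t).
\]
For $\rho\in\cR$ with character $\chi$, the twisted Alexander invariant of
Wada~\cite{Wada} is
\[
 \Delta_\chi(t)=\frac{N(t)}{t+t^{-1}-e^z-e^{-z}} .
\]
Its usual ambiguity by a power of $t$ is fixed by our normalization, for which
$N(t)=\Delta_K(te^z)\Delta_K(te^{-z})$ on the axis.

We need its value at $t=e^z$. Put $V=e^{z\alpha}\otimes\rho$, so that
$V(\mu)=\diag(e^{2z},1)$. Put $\bY=\bY(e^z)$, and let $\dot\bY$ and $\dot N$
be the derivatives $t\,d/dt$ at $t=e^z$. Define a column vector $\bx$ and a
row vector $\by$, each with $n$ blocks of size two, by
\[
 \bx_i=(V(g_i)-1)e_2=\binom{x_i}{v_i},\qquad
 \by_j=\sum_{l:\,j_l=j}\epsilon_l\,e_2^T\,
       V\bigl(c_{<l}\,a_l\,r_j^{(\epsilon_l-1)/2}\bigr),
\]
where $c_{<l}=c_1\cdots c_{l-1}$. From now on we list the first coordinates of
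all blocks before the second ones. Thus $\bx=(x,v)$.

\begin{lemma}\label{lem:fox}
There is a linear map $\cM$ from $\C^{3n}$ to row vectors of length $2n$,
depending holomorphically and equivariantly on $\rho\in\cP$, such that
\begin{equation}\label{eq:fox}
 \bY\bx=(p,w),\qquad \by\bY=\cM(f)\qquad\text{on }\cP .
\end{equation}
On $\cR$ we have, for all $\dot f\in\C^{3n}$,
\begin{align}
 \by\cdot(\dot p,\dot w)-\cM(\dot f)\,\bx&=L^{-1}\kappa(\dot f),\label{eq:syz}\\
 \by\dot\bY\bx&=L^{-1}-1.\label{eq:long}
\end{align}
Moreover $\by\ne0$ at every point of $\cR$ with $y\ne0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:fox}]
Since $V(\mu)e_2=e_2$, the fundamental formula of the Fox calculus gives
\begin{equation}\label{eq:fund}
 \sum_{i\ge1}V(\partial_ig)\,\bx_i=(V(g)-1)e_2
\end{equation}
for every word $g$. The case $g=r_j$ is the first equation of \eqref{eq:fox}.

For $i\geq1$ we have
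\[
 \partial_i[\mu,\lambda]=(\mu-[\mu,\lambda])\,\partial_i\lambda,\qquad
 \partial_ic_l=(1-c_l)\,\partial_ia_l+a_l\,\partial_i(r_{j_l}^{\epsilon_l}).
\]
Also $[\mu,\lambda]-1=\sum_lc_{<l}(c_l-1)$. Differentiate \eqref{eq:torus},
apply $e_2^TV$, and use $e_2^TV(\mu)=e_2^T$. The result is
\[
 (\by\bY)_i=\sum_le_2^T\,
 V\bigl(c_{<l}(c_l-1)(\partial_ia_l-\partial_i\lambda)\bigr).
\]
The $(1,1)$ entry of $\rho(r_j)-1$ is $(q_jp_j-w_j)/(1+w_j)$, and
$\rho(r_j)^{-1}-1=-\rho(r_j)^{-1}(\rho(r_j)-1)$. So we can write
$\rho(r_{j_l})^{\epsilon_l}-1=\Lambda_l(f)$, where $\Lambda_l$ is an
equivariant holomorphic family of linear maps with
$\Lambda_l(\dot f)=\epsilon_l\dot R_{j_l}$ on $\cR$. Then \eqref{eq:fox} holds
with
\[
 \cM(\dot f)_i=\sum_le_2^T\,V(c_{<l}a_l)\,\Lambda_l(\dot f)\,
 V\bigl(a_l^{-1}(\partial_ia_l-\partial_i\lambda)\bigr).
\]
On $\cR$, the definition of $\by$ and \eqref{eq:fund} give
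\begin{align*}
 \by\cdot(\dot p,\dot w)&=\sum_l\epsilon_l\,e_2^TV(a_l)\dot R_{j_l}e_2,\\
 \cM(\dot f)\,\bx&=\sum_l\epsilon_l\,e_2^TV(a_l)\dot R_{j_l}V(a_l)^{-1}
 \bigl(V(a_l)-V(\lambda)\bigr)e_2 .
\end{align*}
Since $V(\lambda)e_2=L^{-1}e_2$, subtraction proves \eqref{eq:syz}.

On $\cR$, the fundamental formula for $t^\alpha\otimes\rho$ reads
\[
 (\bY(t)\bx)_j=(1-te^{-z})\,(t^\alpha\otimes\rho)(\partial_0r_j)\,e_2 .
\]
Hence
$\by\dot\bY\bx=-\sum_j\by_jV(\partial_0r_j)e_2
=-e_2^TV(\partial_0[\mu,\lambda])e_2$.
In the group ring of $\pi_1(M_K)$ we have
$\partial_0[\mu,\lambda]=1-\lambda+(\mu-1)\partial_0\lambda$.
This proves \eqref{eq:long}.

Let $y\ne0$. If $L\ne1$, then $\by\ne0$ by \eqref{eq:long}. If $L=1$, consider
homology with coefficients in the module $V^*$ of row vectors. The class of
$e_2^T\otimes\partial M_K$ in $H_2(\partial M_K;V^*)$ is not zero, and $\by$
represents its image in $H_2(M_K;V^*)$. A row vector fixed by $V(\mu)$ is a
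multiple of $e_2^T$, and $e_2^TV(g_i)=(y_i,1+v_i)$. Therefore
$H_3(M_K,\partial M_K;V^*)\cong H^0(M_K;V^*)=0$. By the exact sequence of the
pair, $\by\ne0$.
\end{proof}

At an irreducible $\rho\in\cR$, the vectors $\bx$ and $\by$ are non-zero and
lie in the right and left kernels of $\bY$. So the adjugate matrix of $\bY$ is
a multiple of $\bx\by$, and we define a function $\bS$ of the character by
\begin{equation}\label{eq:S}
 \adj\bY=-sL\,\bS\;\bx\by .
\end{equation}
By \eqref{eq:long}, $\dot N=\Tr(\adj\bY\cdot\dot\bY)=s(L-1)\bS$.
Since $N(e^z)=0$, we obtain
\begin{equation}\label{eq:SDelta}
 (L-1)\,\bS=\dot N/s=\Delta_\chi(e^z).
\end{equation}
Thus $\bS=\Delta_\chi(e^z)/(L-1)$, and \eqref{eq:S} gives this quotient a
meaning also where $L=1$.

\section{The non-acyclic Reidemeister torsion at roots of any multiplicity}
\label{sec:main}

\subsection{Residues and limits at bifurcation points}\label{sec:statements}

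If $B$ is a regular end, $\Res_B$ denotes the ordinary residue at the
puncture. On a non-regular end the torsion need not be defined. There $\Res_B$
is obtained by perturbing the equations, as is usual for non-transverse
intersections (Definition~\ref{def:res}; compare \cite[Chapter 5]{GH}).

\begin{theorem}\label{thm:residue}
Let $K$ be a knot in an integral homology three sphere and let $e^{2z_0}$ be
any root of $\Delta_K$. For every germ $h$ of a holomorphic function on
$X(M_K)$ at $\chi_0$,
\begin{equation}\label{eq:main}
 \sum_B\Res_B\bigl(h\,\bS\,\omega\bigr)
 =\Res_{z=z_0}\frac{2\,h(\chi_{\varphi_z})}{\tau(z)}\,dz,
 \qquad
 \sum_B\Res_B(h\,\omega)=0,
\end{equation}
where $B$ runs over the ends at $\chi_0$.
\end{theorem}

On a regular end where $L$ is not constant, we have
\[
 \bS\,\omega=\frac{\Delta_\chi(e^z)}{\T_\lambda(\chi)}\,\frac{dL}{L(L-1)} .
\]
For $m=1$ we shall see that there is one end, that $L-1$ is a coordinate at
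its puncture, and that $\Delta_\chi(e^z)\to\tau'(z_0)/2$. Then
\eqref{eq:main} with $h=1$ is Yamaguchi's formula.

\begin{cor}\label{cor:sum}
Suppose that every end is regular and that $z$ is constant on none of them.
For $z\ne z_0$ close to $z_0$, let $X_z$ be the finite set of irreducible
characters near $\chi_0$ with meridian eigenvalues $e^{\pm z}$. Then
\[
 \sum_{\chi\in X_z}\frac{\bS(\chi)}{\T_\mu(\chi)}-\frac2{\tau(z)}
 \qquad\text{and}\qquad
 \sum_{\chi\in X_z}\frac1{\T_\mu(\chi)}
\]
extend holomorphically over $z_0$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
Take $h=(z-z_0)^j$ for all $j\ge0$ in \eqref{eq:main}. This shows that the
Laurent coefficients of negative degree vanish.
\end{proof}

The hypothesis of the corollary holds at every root for two-bridge knots
(Subsection~\ref{sec:twobridge}).

\begin{remark}
The terms of non-regular ends cannot be dropped from \eqref{eq:main}
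(Subsection~\ref{sec:sum}). They are defined by means of a presentation.
We do not prove that each of them is separately independent of the choices
made. They do not occur in Corollary~\ref{cor:sum} or in the next theorem.
\end{remark}

\begin{theorem}\label{thm:limit}
Let $e^{2z_0}$ be a root of $\Delta_K$ of multiplicity $m$.
\begin{enumerate}
\item Along any sequence of $\lambda$-regular characters converging to
 $\chi_0$, the torsion $\T_\lambda$ tends to $(\tau'(z_0)/2)^2$.
 If $m=1$, there is exactly one end, it consists of $\lambda$-regular
 characters, and its closure is smooth at $\chi_0$.
\item Suppose that there is exactly one end, that it is regular, and that its
 closure is smooth at $\chi_0$. Then its points near $\chi_0$ are
 $\lambda$-regular, and
 \[
  \lim_{\chi\to\chi_0}\T_\lambda(\chi)\,
  \left(\frac12\frac{d}{dz}\frac{\Delta_K(e^{2z})}{e^z-e^{-z}}\right)^{-2}
  =2-\frac1m ,
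 \]
 where the derivative is evaluated at $z=z(\chi)$.
\item Suppose that the root is cyclic and that there is exactly one end, which
 is regular. If $z-z_0$ vanishes at its puncture to a finite order $k$ prime
 to $m$, then the conclusion of {\rm(2)} holds with the limit $1+k-k/m$.
\end{enumerate}
\end{theorem}

\subsection{On the equations near a bifurcation point}

We first describe a model. Let $x,\eta\in\C^n$ have weights $1,-1$, and let
$Y(z,x,\eta)$ be a holomorphic $n\times n$ matrix of weight $0$. Put
\[
 f_Y=(Yx,\,Y^T\eta),\qquad \kappa_0(\dot p,\dot q)=\eta^T\dot p-x^T\dot q .
\]
Let $C_Y$ be the set of $\C^*$-orbits of zeros of $f_Y$ with $x\ne0$ and
$\eta\neq0$. Since $\kappa_0(f_Y)=0$ identically, $f_Y$ is a section of the
bundle $\ker\kappa_0$ of rank $2n-1$. We call a point of $C_Y$ \emph{regular}
if $df_Y$ has rank $2n-1$ there. Near such a point $C_Y$ is a smooth curve.
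We define a function $\sigma_Y$ on $C_Y$ and a $1$-form $\theta_Y$ on its
regular part by
\[
 \adj Y=\sigma_Y\,x\eta^T,\qquad
 \theta_Y=[dz\wedge dx\wedge d\eta;\,f_Y,\kappa_0].
\]

\begin{proposition}\label{prop:normal}
Near $\varphi_{z_0}$ there are a vector function $\eta$ of weight $-1$ and a
matrix function $Y$ of weight $0$ with the following properties.
\begin{enumerate}
\item $(z,x,\eta,w)$ are coordinates on $\cP$, and $Y=A(e^{2z})$ on the axis.
\item The components of $f$ and those of $(f_Y,w)$ generate the same ideal.
\item After restriction to $w=0$, the set $C_Y$ is the set of irreducible
 characters near $\chi_0$, the two notions of regularity agree, and
 \[
  \omega\doteq2s^2\,\theta_Y,\qquad \bS\doteq-\sigma_Y/s .
 \]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Write $\bY=(Y_{ab})_{a,b=1,2}$ with $n\times n$ blocks, and
$\by=(\eta_1^T,\eta_2^T)$. The vector $\eta_1$ has weight $-1$. On the axis
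$\bY=\diag(A(e^{2z}),A(1))$, so $\det Y_{22}\doteq1$. Put
\[
 Y=Y_{11}-Y_{12}Y_{22}^{-1}Y_{21},\qquad
 J=\begin{pmatrix}I\\-Y_{22}^{-1}Y_{21}\end{pmatrix}.
\]
By \eqref{eq:fox},
\begin{equation}\label{eq:schur}
 Yx=p-Y_{12}Y_{22}^{-1}w,\qquad \eta_1^TY=\by\bY J=\cM(f)J ,
\end{equation}
and on $\cR$ we have
\begin{equation}\label{eq:onR}
 Jx=\bx,\qquad \eta_2^T=-\eta_1^TY_{12}Y_{22}^{-1}.
\end{equation}

\emph{The coordinates.}
On the axis $\partial q/\partial y=A(e^{-2z})$ and
$\partial w/\partial v=A(1)$. Let $\Gamma$ be $\partial\eta_1/\partial y$ at
$\varphi_{z_0}$. We claim that $\ker\Gamma\cap\ker A(e^{-2z_0})=0$.
Let $y$ lie in both kernels, and consider the point $(z_0,0,y,0)$ of $\cP$.
For reasons of weight, $p=w=0$ at this point, while $q$ and $\eta_1$ are
linear in $y$ and hence zero. So the point lies in $\cR$, and $\by=0$ by
\eqref{eq:onR}. Lemma~\ref{lem:fox} gives $y=0$, as claimed.

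Choose a constant matrix $C$ whose image is a complement of the image of
$\Gamma$ and which is injective on $A(e^{-2z_0})\ker\Gamma$. Then
$\Gamma+CA(e^{-2z_0})$ is invertible. Put $\eta=\eta_1+Cq$. On the axis, the
Jacobian matrix of $(x,\eta,w)$ with respect to $(x,y,v)$ is
$\diag(I,\partial\eta/\partial y,A(1))$. This proves (1).

\emph{The equations.}
Define a matrix function $U$ by
\[
 U\dot f=\bigl(\dot p-Y_{12}Y_{22}^{-1}\dot w,\;
 (\cM(\dot f)J)^T+Y^TC\dot q,\;\dot w\bigr).
\]
By \eqref{eq:schur}, $Uf=(f_Y,w)$. On the axis $U$ has the form
$\diag(I,U_0,I)$, for reasons of weight. Differentiating $Uf=(f_Y,w)$ with
respect to $y$ along the axis gives
\[
 U_0\,A(e^{-2z})=A(e^{2z})^T\,\partial\eta/\partial y .
\]
Since $\Delta_K(e^{-2z})=\Delta_K(e^{2z})\not\equiv0$, we get
$\det U=\det(\partial\eta/\partial y)$ on the axis. Hence $U$ is invertible,
which proves (2). It also follows that
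\begin{equation}\label{eq:vol}
 \det U\cdot dz\wedge\vol\doteq dz\wedge dx\wedge d\eta\wedge dw .
\end{equation}

\emph{The invariants.}
A function of weight $-1$ vanishes where $y=0$, and also where $\eta=0$.
So $y=0$ if and only if $\eta=0$, and $C_Y$ is the set of irreducible
characters. Regularity agrees by Lemma~\ref{lem:form}. On $\cR$ we have
$Yx=0$ and $\eta=\eta_1$, so \eqref{eq:onR} and \eqref{eq:syz} give
\[
 \kappa_0(U\dot f)=\by\cdot(\dot p,\dot w)-\cM(\dot f)\,\bx
 =L^{-1}\kappa(\dot f).
\]
Rules (a) and (b), together with \eqref{eq:vol} and $L\doteq1$, now give
$\omega\doteq2s^2\theta_Y$. The upper left block of $\adj\bY$ is
$\det Y_{22}\cdot\adj Y$. So \eqref{eq:S} gives
$\bS=-\det Y_{22}\cdot\sigma_Y/(sL)$.
\end{proof}

\begin{lemma}\label{lem:corank}
In the model, suppose that $Y(z_1,0,0)$ has corank one. Near $(z_1,0,0)$,
after an equivariant change of the coordinates $x$ and $\eta$, the ideal of
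$f_Y$ is generated by
\[
 x_1F,\quad \eta_1F,\quad x_i,\ \eta_i\quad(i\ge2).
\]
Here subscripts denote components, $F$ is a function of $z$ and $u=x_1\eta_1$,
and $F(z,0)=\det Y(z,0,0)$. Locally $C_Y=\{F=0,\ u\neq0\}$, its regular points
are those with $dF\ne0$, and
\[
 \sigma_Y=1/u,\qquad dF\wedge\theta_Y\doteq du\wedge dz .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:corank}]
Gaussian elimination over the local ring of germs of weight $0$ gives matrices
$P,Q$ of determinant $1$ with $PYQ=\diag(\det Y,1,\dots,1)$. Replace
$x,\eta,Y$ by $Q^{-1}x$, $(P^{T})^{-1}\eta$, $PYQ$. The Jacobian of this
change is $\doteq1$, and $\sigma_Y$ is unchanged. The map $f_Y$ is multiplied
by $\diag(P,Q^T)$, and rule (a) applies with $c=1$. Rule (b) then removes
$x_i$ and $\eta_i$ for $i\ge2$.

We are left with $n=1$ and $Y=F(z,u)$. Here $\adj Y=1$, so $\sigma_Y=1/u$.
Take $\beta=dq/\eta$ and $\phi=dx/x$. Then $f_Y^*\beta=dF$ on $C_Y$, and
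$dz\wedge dx\wedge d\eta=du\wedge dz\wedge\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:residue}}

Let $Y$ be given by Proposition~\ref{prop:normal}, restricted to $w=0$.
Extend $h$ to a function of weight $0$. The proposition provides holomorphic
functions $h_0\doteq2s^2h$ and $h_1\doteq-2sh$ such that
$h\,\bS^e\omega=h_e\,\sigma_Y^e\,\theta_Y$ for $e=0,1$. For a constant matrix
$E$, consider the form
\[
 \vartheta_E=h_e\,\sigma_{Y+E}^e\,\theta_{Y+E}
\]
on the regular part of $C_{Y+E}$.

Put $\varrho=|z-z_0|^2+|x|^2|\eta|^2$. Let $\mathcal N$ be the manifold of
orbits with $x\ne0$, $\eta\ne0$ and $\varrho<3\varepsilon$. It is embedded in
$\C\times M_n(\C)$ by $(z,x\eta^T)$, and $\varrho$ is the squared distance
from $(z_0,0)$. Take $\varepsilon$ so small that the components of
$C_Y\subset\mathcal N$ are the ends, and that $z_0$ is the only zero of $\tau$
with $|z-z_0|^2\le3\varepsilon$. Let
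$T=\{\varepsilon\le\varrho\le2\varepsilon\}$. Let $\psi$ be a smooth function
of $\varrho$ which is $0$ for $\varrho\le\varepsilon$ and $1$ for
$\varrho\ge2\varepsilon$.

For a small ball $\mathcal D$ around $0$ in $M_n(\C)$, put
\[
 \mathcal Z=\{(E,\chi)\in\mathcal D\times\mathcal N\mid \chi\in C_{Y+E}\},
\]
with projection $\pi\colon\mathcal Z\to\mathcal D$. For $x\ne0$ and
$\eta\ne0$, the linear map $E\mapsto(Ex,E^T\eta)$ has image $\ker\kappa_0$.
So $\mathcal Z$ is a manifold of dimension $n^2+1$, and $\pi$ is a submersion
exactly at the regular points of its fibers.

For $E\in\mathcal D$, the function $\delta_E(z)=\det(A(e^{2z})+E)$ has no zero
with $\varepsilon\le|z-z_0|^2\le3\varepsilon$. Since $\det(Y+E)$ vanishes on
$\mathcal Z$, the part of $\mathcal Z$ over $T$ stays away from the axis.
It is therefore proper over $\mathcal D$. Choose disjoint open neighborhoods
$O_B$ of the compact sets $B\cap T$. After shrinking $\mathcal D$, they cover
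$C_{Y+E}\cap T$ for every $E$. By Sard's theorem, the integral
\[
 I_B(E)=\frac1{2\pi i}\int_{C_{Y+E}\cap O_B}d\psi\wedge\vartheta_E
\]
is defined for almost every $E$.

\begin{lemma}\label{lem:res}
The function $I_B$ extends holomorphically to $\mathcal D$. If $B$ is regular,
then $I_B(0)$ is the ordinary residue of $h\,\bS^e\omega$ on $B$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:res}]
Regard $f_{Y+E}$ as a function of $E$ as well. The equation
\[
 f_{Y+E}^*\beta\wedge\Theta\wedge\phi
 =(-1)^{n^2}dz\wedge dx\wedge d\eta\wedge dE
\]
defines a holomorphic form $\Theta$ of top degree on all of $\mathcal Z$.
It equals $\theta_{Y+E}\wedge dE$ where $\pi$ is a submersion. The function
$\sigma_{Y+E}$ is holomorphic on $\mathcal Z$ too. On the part of $\mathcal Z$
over $O_B$, the form
$(2\pi i)^{-1}d\psi\wedge h_e\,\sigma_{Y+E}^e\Theta$
is closed and of type $(n^2+1,1)$, and its support is proper over
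$\mathcal D$. Its direct image under $\pi$ is a closed current of type
$(n^2,0)$, hence a holomorphic form. Near any $E$ over which this support
contains no critical point of $\pi$, the direct image is $I_B\,dE$, by
integration along the fibers. If $B$ is regular, then $E=0$ is such a point,
and Stokes' theorem identifies $I_B(0)$ with the residue.
\end{proof}

\begin{definition}\label{def:res}
For an arbitrary end $B$ we put $\Res_B(h\,\bS^e\omega)=I_B(0)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:residue}]
For almost every $E$, all points of $C_{Y+E}$ are regular, and the curve
$z\mapsto A(e^{2z})+E$ is transverse to each manifold of matrices of constant
rank. Fix such an $E\in\mathcal D$. Matrices of corank at least two have
codimension at least four, and the determinant is a submersion at matrices of
corank one. So the zeros $z_1,\dots,z_m$ of $\delta_E$ near $z_0$ are simple.

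The only points of the axis at which $C_{Y+E}$ can accumulate are the $z_i$.
Apply Lemma~\ref{lem:corank} at $z_i$. Since
$F_z(z_i,0)=\delta_E'(z_i)\neq0$, the closure of $C_{Y+E}$ is there a disk
with coordinate $u$, on which
\[
 \theta_{Y+E}\doteq-\frac{du}{F_z},\qquad \sigma_{Y+E}=\frac1u .
\]
For $e=0$ the form $\vartheta_E$ has no pole. For $e=1$ it has residue
$2s(z_i)h(\chi_{\varphi_{z_i}})/\delta_E'(z_i)$. The function $1-\psi$ has
compact support on the Riemann surface obtained by adding these $m$ points,
and it equals $1$ near them. By Stokes' theorem, $\sum_BI_B(E)=0$ for $e=0$,
and for $e=1$
\[
 \sum_BI_B(E)=\frac1{2\pi i}\oint_{|z-z_0|^2=\varepsilon}
 \frac{2s\,h(\chi_{\varphi_z})}{\delta_E(z)}\,dz .
\]
Let $E$ tend to $0$. Since $\delta_0=s\tau$, we obtain \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

We treat non-cyclic and cyclic roots separately.

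\begin{lemma}\label{lem:noncyclic}
If the root is not cyclic, then for every holomorphic germ $h$ at $\chi_0$,
the ratio $dh/\omega$ tends to $0$ as regular characters tend to $\chi_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:noncyclic}]
By Proposition~\ref{prop:normal} it suffices to estimate
$f_Y^*\beta\wedge dh\wedge\phi$. Represent the character by a point with
$|x|=|\eta|=\delta$, where $\delta\to0$. We can take $\beta$ and $\phi$ of
size $O(\delta^{-1})$, with no $dz$ term in $\phi$. The derivatives of a
function of weight $0$ with respect to $x$ and $\eta$ are $O(\delta)$, and so
is $\partial f_Y/\partial z$. Let $H=\partial f_Y/\partial(x,\eta)$, and let
$m_j$ be the largest absolute value of its minors of size $j$. Expanding
according to which factor supplies $dz$, we get
\[
 |f_Y^*\beta\wedge dh\wedge\phi|=O(\delta^{-2}m_{2n-1}+m_{2n-2}).
\]
Now $H=\diag(Y,Y^T)+O(\delta^2)$. Its limit has corank at least four, so all
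minors of size $2n-2$ tend to zero, uniformly on the segment from
$\diag(Y,Y^T)$ to $H$. The minors of size $2n-1$ vanish at $\diag(Y,Y^T)$,
because $Yx=0$. Their partial derivatives with respect to the entries are
zero or, up to sign, minors of size $2n-2$. Hence $m_{2n-1}=o(\delta^2)$.
\end{proof}

Suppose now that the root is cyclic, and apply Lemma~\ref{lem:corank} at
$z_0$. It gives $\bS\doteq-1/(su)$ and
$dF\wedge\omega\doteq2s^2du\wedge dz$. We multiply $\eta_1$ by a suitable unit
$\doteq-s$, and $F$ by a suitable unit $\doteq1/s$, to obtain
\[
 \bS=1/u,\qquad dF\wedge\omega=2\,dz\wedge du,\qquad F(z,0)=\tau(z).
\]
The closure of the irreducible characters near $\chi_0$ is the plane curve
$F=0$. The function $\ell$ has weight $0$, so it is a function of $(z,u)$,
and $\ell(z,0)=0$. By Lemma~\ref{lem:form}, at regular characters
\begin{equation}\label{eq:jac}
 \T_\lambda=\tfrac12\,(F_z\ell_u-F_u\ell_z).
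\end{equation}

\begin{lemma}\label{lem:ell}
Suppose that the germ $F$ has no repeated factor. Then there are holomorphic
germs $b_1,b_2,b_3$ in $(z,u)$ such that
\[
 \ell_u=b_1F_z+b_2F+b_3\,uF_u,\qquad b_1(z_0,0)=\tfrac12 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ell}]
We use the familiar fact that representations of $\pi_1(M_K)$ are isotropic
for Goldman's symplectic form \cite{Goldman} of the boundary. We need it over
a ring which may be non-reduced. Write $x,\eta$ for $x_1,\eta_1$, and let
$\mathcal O=\C\{z-z_0,x,\eta\}/(xF,\eta F)$. By
Proposition~\ref{prop:normal}(2), $\rho$ is a representation of $\pi_1(M_K)$
over $\mathcal O$. The matrix $\rho(\lambda)$ is diagonal, since $s$ is a
unit. The map $c(g)=d\rho(g)\rho(g)^{-1}$ is a cocycle with values in
$\sll\otimes\Omega^1_{\mathcal O}$. So
\[
 (g,g')\mapsto\Tr\bigl(c(g)\wedge\rho(g)c(g')\rho(g)^{-1}\bigr)
\]
is a $2$-cocycle with values in the trivial module $\Omega^2_{\mathcal O}$.
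Its value on the cycle $[\mu|\lambda]-[\lambda|\mu]$ is $4\,dz\wedge d\ell$.
This cycle represents $\partial M_K$ and is null-homologous. Hence
$dz\wedge d\ell$ lies in the ideal of differential forms generated by $xF$,
$\eta F$ and their differentials. The coefficient of $dz\wedge dx$ gives
\[
 \eta\,\ell_u\in(xF,\ \eta F,\ xF_z,\ \eta F_z,\ F+uF_u,\ \eta^2F_u).
\]
Taking the part of weight $-1$ and dividing by $\eta$, we get the required
expression for $\ell_u$.

By \eqref{eq:SDelta}, the holomorphic function $(L-1)/u-\dot N/s$ vanishes on
the curve $F=0$. So it is divisible by $F$. On the axis
$\dot N=e^{2z}\Delta_K'(e^{2z})$, because $\Delta_K'(1)=0$. Putting $u=0$, we
obtain $\ell_u(z,0)\equiv\tau'(z)/2$ modulo $\tau(z)$. On the other hand
$\ell_u(z,0)\equiv b_1(z,0)\tau'(z)$. Since $\tau'$ vanishes to a lower order
than $\tau$, it follows that $b_1(z_0,0)=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
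(1) If the root is not cyclic, then $\tau'(z_0)=0$, and
Lemma~\ref{lem:noncyclic} with $h=\ell$ gives $\T_\lambda\to0$. Let the root
be cyclic. Since $\ell_z(z_0,0)=0$, the limit of \eqref{eq:jac} is
$\tau'(z_0)\ell_u(z_0,0)/2$. This is zero if $m\ge2$. If $m=1$, then
$F_z(z_0,0)\ne0$. So $F=0$ is a smooth curve whose irreducible characters are
regular, and Lemma~\ref{lem:ell} gives $\ell_u(z_0,0)=\tau'(z_0)/2$. The limit
is $(\tau'(z_0)/2)^2\ne0$, which also proves $\lambda$-regularity.

(3) Put $\zeta=z-z_0$. There is one end and $dF\ne0$ on it, so the germ $F$ is
irreducible. The orders of $F(z,0)$ and $F(z_0,u)$ are $m$ and $k$. At the
puncture, $\zeta^iu^j$ vanishes to order $ki+mj$, which we call its degree.
The Newton polygon of an irreducible germ has a single side. As $k$ and $m$
are coprime, this side has no interior lattice point. Hence
\[
 F=a\zeta^m-bu^k+\cdots,\qquad ab\ne0,
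\]
where dots stand for terms of higher degree. Both $F$ and $uF_u$ have higher
degree than $F_z$. So Lemma~\ref{lem:ell} and $\ell(z,0)=0$ give
$\ell=\frac12ma\zeta^{m-1}u+\cdots$. By \eqref{eq:jac},
\[
 \T_\lambda=\tfrac14m^2a^2\zeta^{2m-2}
 +\tfrac14km(m-1)ab\,\zeta^{m-2}u^k+\cdots .
\]
On the curve we have $bu^k\sim a\zeta^m$, and
$(\tau'/2)^2\sim\frac14m^2a^2\zeta^{2m-2}$. The ratio therefore tends to
$1+k(m-1)/m$. This is not zero, so the characters near $\chi_0$ are
$\lambda$-regular.

(2) Choose a germ $h$ which vanishes at $\chi_0$ and restricts to a coordinate
on the closure of the end $B$. By Theorem~\ref{thm:residue},
$\Res_B(h^j\omega)=0$ for all $j\ge0$. So $\omega$ is holomorphic at $\chi_0$,
and $dh/\omega$ does not tend to $0$. By Lemma~\ref{lem:noncyclic}, the root
is cyclic. The germ $F$ has no repeated factor and its zero set is smooth, so
$dF(z_0,0)\ne0$. If $m=1$ we apply (1). Otherwise $F_u(z_0,0)\ne0$, and we
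apply (3) with $k=1$.
\end{proof}

\section{On two knots with a double root}\label{sec:examples}

Both knots below have Alexander polynomial $(2t-3+2t^{-1})^2$.
We take $z_0$ with $s(z_0)^2=-1/2$, so that $m=2$.

\subsection{On a two-bridge knot}\label{sec:twobridge}

A two-bridge knot group has a presentation $\langle a,b\mid Wa=bW\rangle$.
By Riley~\cite{Riley84}, its non-abelian representations are conjugate to
\[
 a\mapsto\begin{pmatrix}e^z&1\\0&e^{-z}\end{pmatrix},\qquad
 b\mapsto\begin{pmatrix}e^z&0\\ \nu&e^{-z}\end{pmatrix},\qquad
 \Phi(z,\nu):=W_{11}-sW_{12}=0 .
\]
The function $\Phi$ is an entry of $Wa-bW$. So an irreducible character near
$\chi_0$ with $\Phi_\nu\neq0$ is regular, and $z$ is a coordinate there. As a
polynomial in $\nu$, $\Phi$ has leading coefficient $\pm1$, and $\Phi(0,\nu)$
has distinct roots \cite{Riley72}. Its discriminant is thus not identically
zero, and Corollary~\ref{cor:sum} applies to every two-bridge knot at every
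root.

For the knot with Schubert normal form $(49,23)$ we have
\[
 W=c^4a^{-1}c^{-4}b^{-1}c^4ba,\qquad c=aba^{-1}b^{-1}.
\]
Modulo $\nu^2$,
\[
 c^4\mapsto\begin{pmatrix}
 1+(10s^2+4)\nu&-e^{2z}s(4+10s^2\nu)-4e^z\nu\\
 -4e^{-2z}s\,\nu&1+(6s^2-4)\nu\end{pmatrix},
\]
and multiplying out gives
\[
 \Phi=(1+2s^2)^2+(90s^6+58s^4+18s^2+4)\,\nu+O(\nu^2).
\]
Hence $\Phi_\nu(z_0,0)=-7/4\ne0$. Theorem~\ref{thm:limit}(2) applies, and
$\T_\lambda/(\tau'/2)^2$ tends to $3/2$.

\subsection{On a connected sum}\label{sec:sum}

Let $K$ be the connected sum of two copies of $K'=5_2$, and put
$D(z)=\Delta_{K'}(e^{2z})$. We amalgamate two copies of a presentation for
$K'$ along $\mu$. Let $F$ be the function attached to the simple root
$e^{2z_0}$ of $\Delta_{K'}$. The equations for $K$ near $\varphi_{z_0}$ are
\[
 x_iF(z,x_i\eta_i)=\eta_iF(z,x_i\eta_i)=0\qquad(i=1,2).
\]
The irreducible characters which are abelian on one summand form two curves
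$B_1$ and $B_2$. On these $z$ is not constant, since $K'$ is a two-bridge
knot. The remaining irreducible characters lie on the surface
$F(z,x_1\eta_1)=F(z,x_2\eta_2)=0$ and are not regular.

On $B_1$ and $B_2$ the Fox matrices are block diagonal. The block of the
abelian summand has determinant $D^2$ for the adjoint representation and
determinant $D$ for $V$. So these ends are regular, and on them
\[
 \T_\lambda^K=D^2\,\T_\lambda^{K'},\qquad
 \bS^K\omega^K=D^{-1}\,\bS^{K'}\omega^{K'} .
\]
Since $\tau_K=D\,\tau_{K'}$, Theorem~\ref{thm:limit}(1) for $K'$ shows that
$\T^K_\lambda/(\tau_K'/2)^2$ tends to $1/4$ on both ends. Comparison with
Subsection~\ref{sec:twobridge} shows that the leading term of $\T_\lambda$ on
a smooth regular branch is not determined by the Alexander polynomial. In
particular, Theorem~\ref{thm:limit}(2) needs the assumption that there is only
one end.

Finally, take $h=D$ in the first formula of \eqref{eq:main}. By that formula
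for $K'$, each of $B_1$ and $B_2$ contributes $2/\tau_{K'}'(z_0)$, which is
the whole right hand side for $K$. The non-regular characters therefore
contribute $-2/\tau_{K'}'(z_0)\neq0$.

\begin{thebibliography}{99}

\bibitem{BA} L. Ben Abdelghani,
\emph{Tangent cones and local geometry of the representation and character
varieties of knot groups}, Algebr. Geom. Topol. \textbf{10} (2010), 433--463.

\bibitem{Benard} L. B\'enard,
\emph{Reidemeister torsion form on character varieties},
Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1612.06237.

\bibitem{Boyer} S. Boyer,
\emph{On the local structure of $SL(2,\C)$-character varieties at reducible
characters}, Topology Appl. \textbf{121} (2002), 383--413.

\bibitem{Dubois} J. Dubois,
\emph{Non abelian Reidemeister torsion and volume form on the
$SU(2)$-representation space of knot groups},
Ann. Inst. Fourier \textbf{55} (2005), 1685--1734.

\bibitem{DK} J. Dubois and R. Kashaev,
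\emph{On the asymptotic expansion of the colored Jones polynomial for torus
knots}, Math. Ann. \textbf{339} (2007); arXiv:math/0510607.

\bibitem{GKY} D. Gang, S. Kim and S. Yoon,
\emph{Adjoint Reidemeister torsions from wrapped M5-branes}, arXiv:1911.10718.

\bibitem{Goldman} W. Goldman,
\emph{The symplectic nature of fundamental groups of surfaces},
Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{GH} P. Griffiths and J. Harris,
\emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{Herald} C. Herald,
\emph{Existence of irreducible representations for knot complements with
nonconstant equivariant signature}, Math. Ann. \textbf{309} (1997), 21--35.

\bibitem{HZ} C. Herald and X. Zhang,
\emph{A note on orderability and Dehn filling},
Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1807.00742.

\bibitem{HPS} M. Heusener, J. Porti and E. Su\'arez Peir\'o,
\emph{Deformations of reducible representations of $3$-manifold groups into
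$SL_2(\C)$}, J. Reine Angew. Math. \textbf{530} (2001), 191--227.

\bibitem{Porti} J. Porti,
\emph{Torsion de Reidemeister pour les vari\'et\'es hyperboliques},
Mem. Amer. Math. Soc. \textbf{128} (1997), no.~612.

\bibitem{Riley72} R. Riley,
\emph{Parabolic representations of knot groups, I},
Proc. London Math. Soc. (3) \textbf{24} (1972), 217--242.

\bibitem{Riley84} R. Riley,
\emph{Nonabelian representations of $2$-bridge knot groups},
Quart. J. Math. Oxford (2) \textbf{35} (1984), 191--208.

\bibitem{Wada} M. Wada,
\emph{Twisted Alexander polynomial for finitely presentable groups},
Topology \textbf{33} (1994), 241--256.

\bibitem{Y} Y. Yamaguchi,
\emph{Limit values of the non-acyclic Reidemeister torsion for knots},
Algebr. Geom. Topol. \textbf{7} (2007); arXiv:math/0512277.

\end{thebibliography}

\end{document}
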